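\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}
\def\E{\mathbb E}\def\bS{\mathbb S}\def\bQ{\boldsymbol Q}
\def\cP{\mathcal P}\def\cM{\mathcal M}\def\cK{\mathcal K}
\def\cD{\mathcal D}\def\cJ{\mathcal J}
\def\APL{\mathsf A_{\rm PL}}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Realization of quasi-invariants]{Realization of quasi-invariants by finite complexes and closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the realization problem for quasi-invariants of Weyl groups, posed by Berest and Ramadoss, for every compact connected Lie group $G$ and all multiplicities $m$. We construct an increasing family of simply connected finite $(G\times W)$-CW complexes $F_m$ whose rational $G$-equivariant cohomology rings are exactly the algebras $Q_m(W)$. The family starts with $G/T$ and has contractible union. For positive $m$, we prove that the $T$-equivariant cohomology of $F_m$ is that of a closed smooth $T$-manifold with $|W|$ fixed points. These manifolds are obtained by rational surgery, with no gap hypothesis on the fixed sets. We also prove the freeness of quasi-covariants of mixed parity expected by Berest, Liu and Ramadoss.
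\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group with maximal torus $T$, root system $R$ and Weyl group $W$. Put $V=\pi_1(T)\otimes\Q$ and $A=\Q[V]$, with linear forms in degree $2$. By a theorem of Borel \cite{Bo}, the fibration
\[
G/T\to BT\to BG
\]
realizes the inclusion $A^W\subseteq A$ in rational cohomology. The coinvariant algebra $A/(A^W_+)$ is the cohomology of its fiber, the flag manifold.

Chalykh and Veselov \cite{CV} found a family of algebras lying between $A^W$ and $A$. Let $\cM$ be the poset of $W$-invariant functions $m:R\to\Z_+$. The algebra of \emph{$m$-quasi-invariants} is
\[
Q_m(W)=\{f\in A\mid s_\alpha f\equiv f \bmod \alpha^{2m_\alpha}\ \text{ for all }\alpha\in R\}.
\]

\begin{thm}[\cite{FV,EG,BEG}]\label{free}
For every $m\in\cM$, the algebra $Q_m(W)$ is Gorenstein, and it is a free $A^W$-module of rank $|W|$.
\end{thm}

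Thus $Q_m(W)/(A^W_+)$ satisfies Poincar\'e duality, as if it were the cohomology of a `quasi-flag manifold'. Berest and Ramadoss \cite{BR} turned this observation into a \emph{realization problem}, which is restated in \cite[\S1]{BLR2}. It asks for a diagram of $W$-spaces over $BG$, indexed by $\cM$,
\begin{equation}\label{tower}
BT=X_0\to\dots\to X_m\to X_{m'}\to\dots\to BG ,
\end{equation}
whose homotopy colimit is $BG$ and whose rational cohomology is the filtration of $A$ by the $Q_m(W)$. Rational homotopy theory realizes such algebras by rational spaces. The geometric content of the problem is to find compact $G$-spaces $F_m$, generalizing $G/T$, with $X_m=EG\times_GF_m$.

For $G=SU(2)$ this was done in \cite{BR} by the Ganea construction, and $F_m$ is a sphere. Feigin and Feldman give another action on a sphere in the appendix to that paper. In higher rank there are two partial answers, both due to Berest, Liu and Ramadoss. The spaces of \cite{BLR1} have $Q_m(W)$ as the even part of their equivariant cohomology, but the odd part is nonzero in general. The Ganea towers of \cite{BLR2} have even, Cohen--Macaulay cohomology, but they realize different algebras. Our first result solves the problem in general.

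\begin{thm}\label{A}
For every compact connected Lie group $G$ there are simply connected finite $(G\times W)$-CW complexes $F_m$, $m\in\cM$, with $F_m$ a subcomplex of $F_{m'}$ for $m\le m'$, such that:
\begin{enumerate}
\item $F_0=G/T$ with its standard actions;
\item restriction to $F_0$ is a $W$-equivariant isomorphism
\[
H^*_G(F_m,\Q)\cong Q_m(W)\subseteq A ;
\]
\item $\bigcup_mF_m$ is contractible, so that $\hocolim_m(EG\times_GF_m)\simeq BG$.
\end{enumerate}
\end{thm}

By Theorem \ref{free} and the Eilenberg--Moore spectral sequence, $H^*(F_m,\Q)=Q_m(W)/(A^W_+)$ and $H_T^*(F_m,\Q)=A\otimes_{A^W}Q_m(W)$. As shown in \cite{BLR1}, the last ring is the case $n=2m+1$ of the algebra of \emph{quasi-covariants}
\[
\bQ_n(W)=\Big\{(f_w)\in\prod_{w\in W}A\ \Big|\ f_{s_\alpha w}\equiv f_w\bmod\alpha^{n_\alpha}\ \text{ for all }\alpha,w\Big\}.
\]
Our second result shows that these algebras come from closed manifolds.

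\begin{thm}\label{B}
Let $n\in\cM$, with $n_\alpha\ge3$ for all $\alpha$. There is a closed, simply connected, stably parallelizable smooth $T$-manifold $M_n$ with fixed set $W$, such that restriction to the fixed set gives
\[
H_T^*(M_n,\Q)\cong\bQ_n(W).
\]
The tangent representation at every fixed point is $\bigoplus_{\alpha>0}\C_\alpha^{\,n_\alpha}$.

In particular, if all $m_\alpha\ge1$, then $F_m$ has the same rational $T$-equivariant and ordinary cohomology rings as the closed manifold $M_{2m+1}$.
\end{thm}

The manifolds $M_n$ carry an action of $T$ only. We do not prove that $F_m$ can be chosen to be a closed $G$-manifold.

We comment on the proofs. For tori, Zoller \cite{Zo} characterized the algebraic models that come from finite complexes, and realized all GKM graph cohomology rings in this way. The proof of Theorem \ref{A} follows the same plan: build an infinite model, then approximate it one isotropy type at a time. The Weyl group adds a finiteness obstruction of the kind studied by Oliver \cite{Ol}, and we show that it vanishes.

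Theorem \ref{B} is harder. Equivariant surgery usually assumes that fixed sets have less than half the dimension of the manifold. This fails here: for $G=SU(k)$, some circle in $T$ fixes a submanifold of dimension $\frac{k-2}{k}\dim M_n$. One can work on one stratum at a time, as in \cite{BQ}, but this needs a Poincar\'e model for the complement of the singular set. The general models of complements in \cite{LS} again need a codimension hypothesis. We obtain the model by truncating the cochains on its boundary with respect to the weights of a squaring map. The freeness of $\bQ_n(W)$ then yields Poincar\'e duality.

There remain bordism and surgery obstructions on each stratum. To remove them, we build $M_n$ as the deepest corner of a manifold whose fixed set is the permutohedron. A shelling of the Coxeter complex groups the faces of every other stratum into pairs, and each pair is filled in by a rational form of Wall's $\pi$-$\pi$ theorem \cite{Wa}.

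\subsection*{Organization of the paper}
Section \ref{alg} contains the algebra. Theorem \ref{A} is proved in Section \ref{fin}. In Section \ref{mod} we construct the models of the strata, and in Section \ref{man} we replace them by manifolds. These last two sections do not depend on Section \ref{fin}.

From now on, cohomology has rational coefficients. A \emph{rational equivalence} is a map inducing an isomorphism on rational homology. Relative groups of a map are those of its mapping cylinder.

\section{Algebras of quasi-covariants}\label{alg}

The group $W\times W$ acts on $\bQ_n(W)$ by $((a,b)f)_w=a(f_{a^{-1}wb})$. We call the actions of the two factors the \emph{first} and the \emph{second} action. Invariants refer to the first action unless we say otherwise. A nonzero polynomial $f-s_\alpha f$ vanishes to odd order along $\alpha=0$. Hence evaluation at $w=1$ gives an isomorphism
\begin{equation}\label{inv}
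\bQ_{2m+1}(W)^W\cong Q_m(W),
\end{equation}
which takes the second action to the usual one.

\subsection{Freeness}
For even $n$ the next result follows from \cite{BC}, as explained in \cite{BLR1}. The latter paper proves it for odd $n$ and in rank two, and leaves the case of mixed parity open.

\begin{prop}\label{mixed}
For every $n\in\cM$, the $A$-module $\bQ_n(W)$ is free.
\end{prop}

\begin{proof}
Write $n=2k+\varepsilon$ with $\varepsilon_\alpha\in\{0,1\}$. Let $W'$ be generated by the $s_\alpha$ with $\varepsilon_\alpha=1$. It contains no other reflections, because $W$ has a character equal to $1$ on these reflections and to $-1$ on all others. By the remark on odd orders, $\bQ_{2k}(W)^{W'}\subseteq\bQ_n(W)$, so there is a multiplication map
\[
A\otimes_{A^{W'}}\bQ_{2k}(W)^{W'}\longrightarrow\bQ_n(W).
\]
By the even case, $\bQ_{2k}(W)$ is free over $A$, hence over $A^{W'}$. So is its graded summand $\bQ_{2k}(W)^{W'}$. The source is therefore free. The target is torsion-free, so it suffices to show that the map is an isomorphism at each prime $\mathfrak p\subset A$ of height one.

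By \'etale descent, we may replace $W'$ by the inertia group of $\mathfrak p$. If this group is trivial, both sides localize to $\bQ_{2k}(W)_{\mathfrak p}$. Otherwise it is $\langle s_\alpha\rangle$, with $\mathfrak p=(\alpha)$ and $\varepsilon_\alpha=1$. Then $\bQ_{2k}(W)_{\mathfrak p}$ is a product, over the pairs $\{w,s_\alpha w\}$, of modules with basis $(1,1)$ and $\alpha^{2k_\alpha}(1,-1)$. The first vector is invariant and the second is anti-invariant. So the invariants generate the module with basis $(1,1)$ and $\alpha^{2k_\alpha+1}(1,-1)$, as required.
\end{proof}

\subsection{Root subsystems}
Let $\cP$ be the poset of subsets $\tau\subseteq R$ with $\tau=R\cap\Z\tau$, ordered by inclusion. It contains $\emptyset$ and is closed under intersections. For $\tau\in\cP$, let $r_\tau$ be its rank and $W_\tau$ its Weyl group. Let $T_\tau=T/H_\tau$ be the torus with character lattice $\Z\tau$, and put $A_\tau=\Sym(\Q\tau)=H^*(BT_\tau)$.

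For $\sigma\le\tau$, define
\[
Q_m(\sigma,\tau)\subseteq A_\tau,\qquad \bQ_n(\sigma,\tau)\subseteq\prod_{w\in W}A_\tau
\]
by imposing the defining congruences only for $\alpha\in\sigma$. Then
\begin{equation}\label{bc}
\bQ_n(\sigma,\tau)=\bQ_n(\sigma,\sigma)\otimes_{A_\sigma}A_\tau ,
\end{equation}
and $\bQ_n(\sigma,\sigma)$ is a product of copies of $\bQ_n(W_\sigma)$ indexed by $W_\sigma\backslash W$. So $\bQ_n(\sigma,\tau)$ is free over $A_\tau$.

For $\tau\ne\emptyset$, consider the augmented complex computing the higher limits of $\bQ_n(-,\tau)$ over $\cP_{<\tau}$:
\[
\cK(\tau):\quad \bQ_n(\tau,\tau)\to\prod_{\sigma_0<\tau}\bQ_n(\sigma_0,\tau)\to\prod_{\sigma_0<\sigma_1<\tau}\bQ_n(\sigma_0,\tau)\to\cdots
\]
We place its first term in degree $0$. The following lemma is an algebraic counterpart of the exactness of the Atiyah--Bredon sequence (cf.\ \cite{AFP}).

\begin{lem}\label{acyc}
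The cohomology of $\cK(\tau)$ is finite-dimensional, and it vanishes in degrees less than $r_\tau$.
\end{lem}

\begin{proof}
Let $\mathfrak p\subset A_\tau$ be a prime other than the augmentation ideal $\mathfrak m$, and put $\rho=\tau\cap\mathfrak p$. Then $\rho\in\cP_{<\tau}$, and $\bQ_n(\sigma,\tau)_{\mathfrak p}=\bQ_n(\sigma\cap\rho,\tau)_{\mathfrak p}$ for all $\sigma\le\tau$. The map $\sigma\mapsto\sigma\cap\rho$ is right adjoint to the inclusion $\cP_{\le\rho}\subseteq\cP_{<\tau}$. The localized higher limits can therefore be computed on $\cP_{\le\rho}$, which has a greatest element. Hence $\cK(\tau)_{\mathfrak p}$ is exact. This proves the first claim and shows that $\cK(\tau)\simeq R\Gamma_{\mathfrak m}\cK(\tau)$. The second claim follows, since a free module has local cohomology only in degree $r_\tau$.
\end{proof}

Let $Y$ be a $T$-space whose isotropy groups are among the $H_\sigma$. We write $Y^\tau$ for the fixed set of $H_\tau$, and put $Y^{<\tau}=\bigcup_{\sigma<\tau}Y^\sigma$. We have $Y^\sigma\cap Y^{\sigma'}=Y^{\sigma\cap\sigma'}$. For all spaces below, the inclusions $Y^{<\sigma}\subseteq Y^\sigma$ are cofibrations. Then $Y^{<\tau}\simeq\hocolim_{\sigma<\tau}Y^\sigma$, and there is a spectral sequence
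\begin{equation}\label{ss}
E_1^{i,*}=\prod_{\sigma_0<\dots<\sigma_i<\tau}H^*_{T_\tau}(Y^{\sigma_0})\ \Longrightarrow\ H^*_{T_\tau}(Y^{<\tau}).
\end{equation}

\subsection{Permutation characters}
Call a virtual rational representation of a finite group a \emph{virtual permutation module} if it is an integral combination of permutation representations. These form a subring of the representation ring, stable under restriction and induction. We use the theorem of Solomon and Kletzing \cite{So,Kl} that \emph{every rational representation of a Weyl group is a virtual permutation module}.

\begin{lem}\label{perm}
If a subgroup of $W$ stabilizes $\sigma$ and $\tau$, then each graded piece of $Q_m(\sigma,\tau)$ is a virtual permutation module for it.
\end{lem}

\begin{proof}
As power series over the representation ring,
\[
[Q_m(\sigma,\tau)]=[Q_m(\sigma,\sigma)]\,[Q_0(\sigma,\sigma)]^{-1}\,[Q_0(\tau,\tau)].
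\]
So we may assume $\sigma=\tau$. Now $Q_m(\sigma,\sigma)$ is the tensor product of the quasi-invariants of the irreducible components $\sigma_i$ of $\sigma$. The group acts through a product of wreath products $\Aut(\sigma_i)\wr\mathfrak S_k$. Each graded piece is a sum of modules induced from products of tensor powers $L^{\otimes j}$, where $L$ is a representation of some $\Aut(\sigma_i)$.

The group $\Aut(\sigma_i)$ is isomorphic to a Weyl group: it is $W_{\sigma_i}$ or $W_{\sigma_i}\times\{\pm1\}$, or it has type $B$ or $F_4$. Hence $L\oplus L_1\cong L_2$ for some permutation modules $L_1,L_2$. Expanding $(L\oplus L_1)^{\otimes j}$ and using induction on $j$, we see that $L^{\otimes j}$ is a virtual permutation module for $\Aut(\sigma_i)\wr\mathfrak S_j$.
\end{proof}

\section{Finite quasi-flag complexes}\label{fin}

In this section $n=2m+1$. Let $K=(T\rtimes W)\times W$ act on the set $W$ by $(ta,b)w=awb^{-1}$.

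\subsection{An infinite model}
For a commutative dg algebra $\mathsf B$, let $\langle\mathsf B\rangle$ be the Sullivan realization of a functorial cofibrant replacement, taken factor by factor if $\mathsf B$ is a finite product of connected algebras. If each factor has cohomology of finite type and $H^1=0$, then $\langle\mathsf B\rangle$ is a disjoint union of simply connected rational spaces, with cohomology $H^*(\mathsf B)$ \cite{Su,BG}.

\begin{prop}\label{Z}
There is a functor $m\mapsto Z_m$ from $\cM$ to $K$-spaces containing $W$, with $T$-isotropy groups among the $H_\tau$, such that:
\begin{enumerate}
\item restriction to $W$ identifies $H^*_{T_\tau}(Z_m^\sigma)$ with $\bQ_n(\sigma,\tau)$;
\item the components of $Z_m^\tau$ are indexed by $W_\tau\backslash W$, and they are simply connected and of finite rational type.
\end{enumerate}
\end{prop}

\begin{proof}
We first need a map $BT'\to\langle H^*(BT')\rangle$ that is strictly natural in a torus $T'$. The bar construction on $T'$ is the topological abelian group $\pi_1(T')\otimes B\bS^1$. Choose a homomorphism, representing the generator of $H^2$, from the singular complex of $B\bS^1$ to the simplicial vector space of closed polynomial $2$-forms. Let $BT'$ be the realization of the singular complex of the bar construction, and let $ET'\to BT'$ be the pullback of the universal bundle. Our choice gives a natural quasi-isomorphism from $H^*(BT')$ to polynomial forms on that singular complex. Its adjoint is the required map.

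For $\sigma\le\tau$, let $Z(\sigma,\tau)$ be the homotopy pullback of
\[
\langle\bQ_n(\sigma,\tau)\rangle\longrightarrow\langle A_\tau\rangle\longleftarrow ET_\tau .
\]
It is a free $T_\tau$-space with equivariant cohomology $\bQ_n(\sigma,\tau)$. Its components are simply connected, because $A_\tau$ injects into each factor of $\bQ_n(\sigma,\tau)$. There are maps $Z(\sigma,\tau)\to Z(\sigma',\tau')$ for $\sigma\le\sigma'\le\tau'\le\tau$. By \eqref{bc}, they are weak equivalences when $\sigma=\sigma'$.

Let $Z_m$ be the Bousfield--Kan homotopy colimit of this diagram. It is a $K$-space, natural in $m$, and it contains $W$ inside $Z(\emptyset,\emptyset)$. The fixed set $Z_m^\tau$ is the homotopy colimit over the pairs $\sigma\le\tau'$ with $\tau'\le\tau$. In this colimit we may replace $Z(\sigma,\tau')$ by $Z(\sigma,\tau)$. The projection $(\sigma,\tau')\mapsto\sigma$ is homotopy cofinal, since the pairs $(\sigma',\tau')$ with $\sigma'\ge\sigma$ have the initial object $(\sigma,\tau)$. Hence $Z_m^\tau\simeq Z(\tau,\tau)$, which gives (1) and (2).
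\end{proof}

\subsection{Finite approximation}

\begin{prop}\label{approx}
Let $Y$ be a finite $K$-CW complex with $Y^T=W$ and with $T$-isotropy groups among the $H_\tau$. Let $Y\to Z=Z_m$ be a $K$-map extending the identity of $W$. One can attach finitely many cells to $Y$, keeping these properties and extending the map, so that $Y$ becomes simply connected and
\begin{equation}\label{van}
H^*_{T_\tau}(Z^\tau,Y^\tau)^{W_\tau}=0\qquad\text{for all }\tau\in\cP .
\end{equation}
\end{prop}

\begin{proof}
We treat the $W$-orbits in $\cP$ in increasing order. The case $\tau=\emptyset$ is clear. Assume \eqref{van} for all $\sigma<\tau$. We will attach only cells whose $T$-isotropy groups are conjugate to $H_\tau$, so the earlier fixed sets do not change.

Let $N_\tau\subseteq W$ be the stabilizer of $\tau$. The group $N_\tau\times W$ permutes the components of $Z^\tau$ transitively. The stabilizer $\Gamma$ of the component of $1\in W$ satisfies $\Gamma/W_\tau\cong N_\tau$. Let $h^*(-)$ be the summand of $H^*_{T_\tau}(-)^{W_\tau}$ lying over this component. It is a representation of $N_\tau$. When it is finite-dimensional, let $\chi(-)$ be its Euler characteristic in the representation ring.

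\smallskip\noindent
\emph{Step 1: $h^*(Z^{<\tau},Y^{<\tau})=0$.} Use the relative form of \eqref{ss}. The stabilizer in $W_\tau$ of a chain with least element $\sigma$ contains $W_\sigma$. Moreover, $A_\tau$ is the tensor product of $A_\sigma$ and a polynomial algebra on which $W_\sigma$ acts trivially. So \eqref{van} for $\sigma$ gives $H^*_{T_\tau}(Z^\sigma,Y^\sigma)^{W_\sigma}=0$, and the $E_1$-term has no $W_\tau$-invariants.

\smallskip\noindent
\emph{Step 2: $h^*(Z^\tau,Y^\tau)$ is finite-dimensional, and $\chi(Z^\tau,Y^\tau)$ is a virtual permutation module.} By Step 1, it is enough to prove this for the pairs $(Y^\tau,Y^{<\tau})$ and $(Z^\tau,Z^{<\tau})$. For the first pair, $T_\tau$ acts freely off $Y^{<\tau}$. So $h^*$ is the cohomology of the quotient by $T_\tau\rtimes W_\tau$, which is a finite relative $N_\tau$-CW complex.

For the second pair, \eqref{ss} gives a spectral sequence with $E_1=\cK(\tau)$. Its $E_2$-term is finite-dimensional by Lemma \ref{acyc}. Take the summand over the component of $1$, and then the $W_\tau$-invariants. As in \eqref{inv}, evaluation at $w=1$ identifies the result with
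\[
Q_m(\tau,\tau)\to\prod_{\sigma_0<\tau}Q_m(\sigma_0,\tau)\to\prod_{\sigma_0<\sigma_1<\tau}Q_m(\sigma_0,\tau)\to\cdots .
\]
Only finitely many internal degrees contribute to $\chi$. In each of them, all terms are virtual permutation modules by Lemma \ref{perm}.

\smallskip\noindent
\emph{Step 3: attaching cells.} Embed a subgroup $\Gamma'\subseteq N_\tau$ diagonally in $W\times W$. Then $H_\tau\rtimes\Gamma'$ fixes $1\in W$. So we may add to $Y$ a disjoint copy of $K/(H_\tau\rtimes\Gamma')\times\Theta$, mapped to the orbit of $1$, for any finite complex $\Theta$. This changes $\chi(Z^\tau,Y^\tau)$ by an arbitrary multiple of $\Q[N_\tau/\Gamma']$. By Step 2, we can arrange that $\chi(Z^\tau,Y^\tau)=0$.

Choose $k\ge3$ such that $h^i(Z^\tau,Y^\tau)=0$ for $i\ge k$. Attach finitely many cells $K/H_\tau\times D^j$, with $j<k$, so that the components of $Y^\tau$ become simply connected and $H_i(Z^\tau,Y^\tau)=0$ for $i<k$. This is possible by the rational Hurewicz theorem. Now $h^*(Z^\tau,Y^\tau)$ is concentrated in degree $k$. Its class is a multiple of the regular representation, so it is a free $\Q N_\tau$-module. Its dual is the $W_\tau$-invariant part of $\pi_k(Z^\tau,Y^\tau)\otimes\Q$ at the base point $1$. Attach cells $K/H_\tau\times D^k$ along nonzero multiples of the elements of a basis. This kills $h^*(Z^\tau,Y^\tau)$ and proves \eqref{van}. At the last step, $\tau=R$, the space $Y=Y^R$ becomes simply connected.
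\end{proof}

\subsection{Proof of Theorem \ref{A}}
Put $Y_0=W$. For $m\ne0$, obtain $Y_m$ inductively by applying Proposition \ref{approx} to the map $\mathrm{colim}_{m'<m}Y_{m'}\to Z_m$.

Let $N=N_G(T)$. Since $|W|$ annihilates $H^2(W;T)$, there is a surjective homomorphism $N\to T\rtimes W$ over $W$ that restricts to $t\mapsto t^{|W|}$ on $T$. Put $F'_m=G\times_NY_m$. This is a finite $(G\times W)$-CW complex, and $F'_0=G/T$. By \eqref{van} for $\tau=R$ and by \eqref{inv},
\[
H^*_G(F'_m)\cong H^*_T(Y_m)^W\cong\bQ_{2m+1}(W)^W\cong Q_m(W).
\]
The power map only rescales the graded pieces of $A$. So restriction to $G/T$ is injective with image $Q_m(W)$. For $m\ne0$, we have $\pi_1(F'_m)=\pi_1(G/N)=W$.

It remains to kill torsion in homotopy. Let $F$ be a $(G\times W)$-complex. An element of order $l$ in $\pi_j(F)$ extends to a map from the Moore space $\Theta=\bS^j\cup_lD^{j+1}$. Attaching $(G\times W)\times\mathrm{Cone}(\Theta)$ kills this element and does not change rational homology.

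Construct $F_m$ inductively as follows. First attach to $F'_m$ all the cones used for $m'<m$. Then attach finitely many more to kill the finite group $\pi_1$. Let $c=\min_\alpha m_\alpha$. The ring $Q_m(W)/(A_+^W)$ vanishes in degrees $1,\dots,c$, so the homotopy groups in these degrees are finite. Kill them in turn by finitely many further cones. The resulting complex $F_m$ is simply connected and $c$-connected. Hence $\bigcup_mF_m$ is contractible.\qed

\section{Rational models of the strata}\label{mod}

For the rest of the paper, fix $n\in\cM$ with all $n_\alpha\ge3$. Let $S\subset W$ be the set of simple reflections, and let $W_I$ be the subgroup generated by $I\subseteq S$.

\subsection{Resolving the tangent representation}
Put $U=\bigoplus_{\alpha>0}\C_\alpha^{\,n_\alpha}$. The fixed space $U^\tau$ is the sum over $\alpha\in\tau$, and $T_\tau$ acts freely on $U_\tau=U^\tau\setminus U^{<\tau}$.

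Let $\bar U_\tau$ be the closure of $U_\tau$ in $U^\tau\times\prod_{\sigma<\tau}\bS(U^\tau/U^\sigma)$. It is obtained from $U^\tau$ by blowing up the subspaces $U^\sigma$ radially, in increasing order. For $\sigma<\tau$, let $L_{\sigma\tau}$ be the analogous blow-up of the sphere $\bS(U^\tau/U^\sigma)$ along the spheres $\bS(U^\nu/U^\sigma)$, $\sigma<\nu<\tau$. These are manifolds with corners \cite{Da,Ga}, with boundaries
\[
\partial\bar U_\tau=\bigcup_{\sigma<\tau}\bar U_\sigma\times L_{\sigma\tau},\qquad
\partial L_{\sigma\tau}=\bigcup_{\sigma<\nu<\tau}L_{\sigma\nu}\times L_{\nu\tau}.
\]
Faces meet only when their indices form a chain. The torus $T_\tau$ acts freely on $\bar U_\tau$, and we put $O_\tau=\bar U_\tau/T_\tau$. Each $U^\sigma$ with $\sigma<\tau$ has real codimension at least $6$ in $U^\tau$, so $O_\tau$ is simply connected.

The next definition is a homotopical version of the normal systems of \cite{Da}.

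\begin{defn}
A \emph{system} $X$ consists of $T_\sigma$-spaces $X_\sigma$ over $\bar U_\sigma$, together with associative equivariant maps $X_\sigma\times L_{\sigma\tau}\to X_\tau$ covering the face inclusions. Let
\[
\partial_0X_\tau=\bigcup_{\sigma<\tau}X_\sigma\times L_{\sigma\tau},
\]
glued along the spaces $X_\sigma\times L_{\sigma\nu}\times L_{\nu\tau}$. We require that $X_\tau$ be obtained from $\partial_0X_\tau$ by attaching free $T_\tau$-cells. The \emph{assembly} of $X$ is defined inductively by
\[
X^\tau=X^{<\tau}\cup_{\partial_0X_\tau}X_\tau ,
\]
where $X_\sigma\times L_{\sigma\tau}$ maps to $X^\sigma$ through the projection to $X_\sigma$.
\end{defn}

For example, the $\bar U_\sigma$ form a system with assembly $U$. Note that $\partial_0X_\tau$ and $X^{<\tau}$ depend only on the $X_\sigma$ with $\sigma<\tau$.

\begin{lem}\label{thom}
The map $\partial_0X_\tau\to X^{<\tau}$ is a composite of natural maps, one for each $\sigma<\tau$. The relative equivariant cohomology of the map for $\sigma$ is $H^*_{T_\tau}(X_\sigma)$ times the Thom class of $U^\tau/U^\sigma$.
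\end{lem}

\begin{proof}
Collapse the faces $X_\sigma\times L_{\sigma\tau}$ to $X_\sigma$ one at a time, in decreasing order of $\sigma$. When the turn of $\sigma$ comes, the previous collapses have undone the blow-ups in $L_{\sigma\tau}$, and have not affected the factor $X_\sigma$. The face has thus become $X_\sigma\times\bS(U^\tau/U^\sigma)$, and its inclusion is still a cofibration. The next map is the pushout of the projection of this sphere bundle to $X_\sigma$.
\end{proof}

\subsection{Defects and truncation}
Let $\psi:U\to U$ act on every complex coordinate by $z\mapsto z^2/|z|$. Then $\psi(tu)=t^2\psi(u)$. The map $\psi$ is positively homogeneous and preserves the absolute values of all coordinates. It therefore acts on the $\bar U_\tau$ and the $L_{\sigma\tau}$, compatibly with faces. A \emph{$\psi$-system} is a system with compatible self-maps that cover $\psi$ and satisfy the same equivariance rule.

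Such self-maps act on equivariant cohomology. As in \cite{Su}, we use their eigenvalues as weights. A class of degree $j$ in the generalized eigenspace of $2^w$ is said to have \emph{defect} $j-2w$. A statement about the defects of a group includes the assertion that all eigenvalues on it are powers of $2$. Defects add under products, and connecting homomorphisms raise them by one. The ring $A_\tau$ and the Thom classes in Lemma \ref{thom} have defect $0$. Thus, for a $\psi$-system:
\begin{equation}\label{conn}
\parbox{.82\textwidth}{if $H^*_{T_\sigma}(X_\sigma)$ has defects $\le0$ for all $\sigma<\tau$, then the group $H^*_{T_\tau}(X^{<\tau},\partial_0X_\tau)=H^*_{T_\tau}(X^\tau,X_\tau)$ has defects $\le0$ and vanishes in degrees below $6$.}
\end{equation}
Apply this to the system $\bar U$, where $H^*_{T_\tau}(U^\tau)=A_\tau$. By induction, $H^*(O_\tau)$ has defects $\le0$.

Let $\cD$ be the derived $\infty$-category of complexes of $\Q[\psi]$-modules whose cohomology is a sum of generalized eigenspaces with eigenvalues $2^w$, $w\ge0$. It is symmetric monoidal under $\otimes_\Q$.

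\begin{lem}\label{trunc}
For a commutative algebra $\mathsf B$ in $\cD$, there is a natural map of algebras $\mathsf B_{\le0}\to\mathsf B$ that identifies $H^*(\mathsf B_{\le0})$ with the part of $H^*(\mathsf B)$ of defect $\le0$. Every algebra map to $\mathsf B$ from an algebra with defects $\le0$ factors through it, uniquely up to contractible choice.
\end{lem}

\begin{proof}
Complexes with different eigenvalues are orthogonal, so each object splits canonically as $\bigoplus_w\mathsf B_w$. Truncating each $\mathsf B_w$ to degrees $\le2w$ gives a right adjoint to the inclusion of the objects with defects $\le0$. This inclusion is symmetric monoidal. Hence the adjunction lifts to commutative algebras.
\end{proof}

\subsection{Construction of the models}
Consider the category of left $W$-sets $\Omega=W/W_I$, $I\subseteq S$. The group $W$ acts on the object $\Omega=W$ by right translations. This corresponds to the second action on $\bQ_n(W)$.

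\begin{prop}\label{model}
There is a functor $\Omega\mapsto X(\Omega)$ to $\psi$-systems, with $X_\emptyset(\Omega)=\Omega$ fixed by $\psi$, such that the following hold for $\tau\ne\emptyset$.
\begin{enumerate}
\item The map $X_\tau(\Omega)/T_\tau\to O_\tau$ is a fibration. The components of its fiber are indexed by $W_\tau\backslash\Omega$, and are simply connected rational spaces of finite type.
\item The map $X_\tau(W)_{hW_I}\to X_\tau(W/W_I)$ is a rational equivalence. The same holds for $\partial_0X_\tau$.
\item For $\Omega=W$, the group $H^*_{T_\tau}(X_\tau)$ has defects $\le0$, and $H^*_{T_\tau}(X_\tau,\partial_0X_\tau)$ has defects $\ge r_\tau$.
\item Restriction to $W$ identifies $H^*_{T_\tau}(X^\tau(W))$ with $\bQ_n(\tau,\tau)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $\tau$. Statement (2) for $\partial_0X_\tau$ follows face by face from the inductive hypothesis. We must factor the map
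\begin{equation}\label{fact}
\partial_0X_\tau(\Omega)/T_\tau\longrightarrow O_\tau
\end{equation}
through a space $X_\tau(\Omega)/T_\tau$, naturally in $\Omega$ and compatibly with $\psi$. It suffices to do so in the $\infty$-category of diagrams. Indeed, such a factorization can be made strict in the projective model structure. Functorial factorizations then make the second map a fibration and the first a relative cell complex. The space $X_\tau(\Omega)$ is the pullback of the principal bundle $\bar U_\tau\to O_\tau$.

If $\tau=\{\pm\alpha\}$, then \eqref{fact} is equivalent to the projection $\Omega\times\C P^{n_\alpha-1}\to\C P^{n_\alpha-1}$. We factor it through $(W_\tau\backslash\Omega)\times O_\tau$. Then (1)--(3) are immediate. The space $X^\tau(W)$ is equivalent to a disjoint union of spheres $\bS(U^\tau\oplus\R)$ with poles $w$ and $s_\alpha w$. This gives (4).

Let $r_\tau\ge2$, and first take $\Omega=W$. By (4) for $\sigma<\tau$, the $i$-th column of \eqref{ss} for $X^{<\tau}$ has defect $i$. Hence the differentials after $d_1$ vanish. By Lemma \ref{acyc}, $H^*_{T_\tau}(X^{<\tau})$ is the sum of $\bQ_n(\tau,\tau)$, in defect $0$, and of classes of defect $\ge r_\tau-1$. Now \eqref{conn} gives two facts about $H^*_{T_\tau}(\partial_0X_\tau)$:
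\begin{itemize}
\item[(a)] its positive defects are all at least $r_\tau-1$;
\item[(b)] its part of defect $\le0$ agrees with $\bQ_n(\tau,\tau)$ in degrees $\le4$.
\end{itemize}

For each $\Omega$, put
\[
\mathsf B(\Omega)=\APL\big(\partial_0X_\tau(\Omega)/T_\tau\big)_{\le0},
\]
where $\APL$ denotes polynomial forms. By (b) and by (2) for $\partial_0X_\tau$, this algebra is a product of connected factors indexed by $W_\tau\backslash\Omega$. Each factor has $H^1=0$, and $H^2(O_\tau)$ injects into its cohomology. Since $H^*(O_\tau)$ has defects $\le0$, Lemma \ref{trunc} gives a natural map $\APL(O_\tau)\to\mathsf B(\Omega)$. We factor \eqref{fact} through the homotopy pullback
\[
\langle\mathsf B(\Omega)\rangle\times_{\langle\APL(O_\tau)\rangle}O_\tau .
\]
This space satisfies (1) and has cohomology $H^*(\mathsf B(\Omega))$. So (2) holds, and (3) follows from (a).

Finally, $H^*_{T_\tau}(X^\tau)$ has defects $\le0$, by (3) and \eqref{conn}. The group $H^*_{T_\tau}(X^\tau,X^{<\tau})$ has defects $\ge2$, by (3) and excision. So $H^*_{T_\tau}(X^\tau)$ maps isomorphically onto the part of $H^*_{T_\tau}(X^{<\tau})$ of defect $\le0$, which is $\bQ_n(\tau,\tau)$.
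\end{proof}

\section{Closed quasi-flag manifolds}\label{man}

\subsection{Main result}
Put $\E=\R^k\times[0,\infty)^S$, with faces $\E_I=\R^k\times[0,\infty)^I$. We increase $k$ whenever necessary. A submanifold of a manifold with corners is \emph{neat} if it is transverse to all faces and its own faces are its intersections with them. Theorem \ref{B} will follow from the next statement.

\begin{thm}\label{cube}
For large $k$, there is a compact neat $T$-submanifold $P\subset\E\times U$ of codimension $k$, with a $T$-invariant normal framing, such that $M=P\cap(\E_\emptyset\times U)$ is simply connected, $M^T=W$, and restriction to $W$ gives $H_T^*(M)\cong\bQ_n(W)$.
\end{thm}

\subsection{Rational surgery}
Let $X$ be a space with a stable vector bundle. A \emph{normal map} from a manifold to $X$ is a map together with an isomorphism from the stable tangent bundle to the pullback of this bundle. We use the basic theorem of simply connected rational surgery; see \cite{An,TW}, and also \cite{Ba} and \cite[\S13]{Su}.

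\begin{thm}\label{surg}
Let $f:(C,\partial C)\to(X,\partial X)$ be a normal map of degree one from a compact smooth manifold of dimension $d\ge5$ to a finite rational Poincar\'e pair. Assume that $X$ is simply connected and that $f|_{\partial C}$ is a rational equivalence. If $4\mid d$, assume also that the intersection form on the kernel of $f_*$ is zero in the Witt group of $\Q$. Then $f$ is normally bordant, relative to $\partial C$, to a rational equivalence with simply connected source.
\end{thm}

\begin{lem}\label{pipi}
Let $X\to X'$ be a map of simply connected spaces with compatible stable bundles, such that $H_*(X',X;\Z)$ is a rational vector space. Let $(D,\partial D)\to(X',X)$ be a normal map from a nonempty compact manifold of dimension $d-1\ge5$. Assume that $(X,\partial D)$ and $(X',D\cup_{\partial D}X)$ are rational Poincar\'e pairs of dimensions $d-1$ and $d$, oriented compatibly with $D$.

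Then there is a compact manifold $C'$ with $\partial C'=D\cup_{\partial D}C$, and an extension to a normal map $(C',C)\to(X',X)$, such that $C$ and $C'$ are simply connected and both $C\to X$ and $C'\to X'$ are rational equivalences.
\end{lem}

\begin{proof}
The integral homology of the Thom spectrum of $(X',X)$ is a rational vector space. So the relative normal bordism group in dimension $d-1$ is $H_{d-1}(X',X;\Q)$. The class of $D$ there is the image of the fundamental class of $D\cup X$, which vanishes in $X'$. Hence a normal map $(C',C)\to(X',X)$ extending $D$ exists. It has degree one, because it has degree one on $D$. By attaching finitely many cells, we can factor it through a pair of finite simply connected complexes rationally equivalent to $(X',X)$. Thus Theorem \ref{surg} is available.

The kernel form of $C\to X$ is that of $\partial C'\to D\cup X$. It has a Lagrangian, since this map bounds. So we can make $C\to X$ a rational equivalence with $C$ simply connected, and glue the bordism to $C'$.

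If $4\mid d$, represent the negative of the Witt class of the kernel of $C'\to X'$ by an even integral form. The corresponding parallelizable plumbing has dimension $d\ge8$, and its boundary is a simply connected rational homology sphere. Form the boundary connected sum with it at an interior point of $C$. This preserves the properties of $C$ and makes the Witt class for $C'$ zero. Now apply Theorem \ref{surg} to $C'$.
\end{proof}

\subsection{The inductive scheme}
We build $P$ over $\bigcup_{\sigma\in\cJ}U^\sigma$ for larger and larger downward closed subsets $\cJ\subseteq\cP$. At each stage $P$ is compact and $T$-invariant, and it satisfies three conditions.
\begin{itemize}
\item[(P1)] Each $P_\sigma=P\cap(\E\times U_\sigma)$ is a neat submanifold of codimension $k$ with an invariant normal framing.
\item[(P2)] Near each point of $\E\times U_\sigma$, the set $P$ and its framing are pulled back from $P_\sigma$ by the orthogonal projection to $\E\times U^\sigma$.
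\end{itemize}
Let $C_{\sigma,I}$ be the preimage of $P$ in $\E_I\times\bar U_\sigma$. By transversality, it is a compact manifold with corners. Its faces are the $C_{\nu,I}\times L_{\nu\sigma}$ with $\nu<\sigma$, and the $C_{\sigma,J}$ with $J\subsetneq I$. For fixed $I$, the $C_{\sigma,I}$ form a system whose assembly is the part of $P$ over $\E_I$.
\begin{itemize}
\item[(P3)] There are maps of systems $C_{\sigma,I}\to X_\sigma(W/W_I)$, natural in $I$, which are rational equivalences.
\end{itemize}

To start, let $P_\emptyset$ be the permutohedron of $W$, the simple polytope whose faces are the cosets $wW_I$. Embed it neatly in $\E$ so that its intersection with $\E_I$ is the union of the faces of type $I$. It is contractible, so it has a normal framing. The maps in (P3) collapse each face of type $I$ to a point. Each edge is a framed null-bordism of its two ends. Hence the framed point $w\in\E_\emptyset$ has sign $\det(w)$, up to an overall sign.

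Now let $\tau$ be minimal outside $\cJ$. By (P2), the pullbacks of the $P_\sigma$, $\sigma<\tau$, patch to a germ of a framed submanifold along $\E\times U^{<\tau}$ in $\E\times U^\tau$. After blowing up and dividing by $T_\tau$, this becomes a germ along $\E\times\partial O_\tau$. We must extend it to a compact neat framed submanifold of $\E\times O_\tau$.

Give every space over $O_\tau$ the pullback of the stable tangent bundle of $O_\tau$. It is enough to construct abstract manifolds with corners $C_{\tau,I}/T_\tau$, with the prescribed faces, and compatible normal rational equivalences to $X_\tau(W/W_I)/T_\tau$ extending the given maps. Indeed, we may deform the maps to $O_\tau$ so that they agree with the germ on a collar and send the rest to the interior. By Proposition \ref{model}(1), the deformation lifts, by induction on $I$. For large $k$, the relative Whitney embedding theorem then gives the required submanifold.

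A \emph{face} $e$ will now mean a subset $I\subseteq S$ together with a double coset in $W_\tau\backslash W/W_I$. We order faces by inclusion of both data. Let $X_e$ be the corresponding component of $X_\tau(W/W_I)/T_\tau$, and let $\partial_0C_e$ be the part of $\partial_0C_{\tau,I}/T_\tau$ that maps to $X_e$. Our task is to construct manifolds $C_e$ with
\[
\dim C_e=d_e:=\dim_\R U^\tau-r_\tau+|I|,\qquad
\partial C_e=\partial_0C_e\cup\bigcup_{f<e}C_f ,
\]
together with compatible normal rational equivalences $C_e\to X_e$.

\subsection{Poincar\'e duality}
The maps $\partial_0X_\tau(W/W_J)\to X_\tau(W/W_J)$, for $J\subseteq I$, form a cube. Divide it by $T_\tau$, delete its last vertex, and take the homotopy colimit. Let $\partial X_e$ be the part of the result lying over $X_e$. The map $\psi$ acts on the pair $(X_e,\partial X_e)$. Once the $C_f$ with $f<e$ have been constructed, the closed manifold $\partial C_e$ is defined, and it maps to $\partial X_e$ by a rational equivalence.

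\begin{lem}\label{pd}
Suppose that $\delta:=r_\tau+|I|-1$ is positive and that $\partial X_e$ is a rational Poincar\'e space of dimension $d_e-1$. Then $(X_e,\partial X_e)$ is a rational Poincar\'e pair.
\end{lem}

\begin{proof}
Put $E^*=H^*_{T_\tau}(X_\tau(W),\partial_0X_\tau(W))$, with $W$ acting by right translations. By Proposition \ref{model}(2), the total relative cohomology of the cube is computed by
\[
E^{W_I}\to\bigoplus_{s\in I}E^{W_{I\setminus s}}\to\dots\to E .
\]
This is $\mathrm{Hom}_{W_I}(-,E)$ applied to the augmented chains of the Coxeter complex of $W_I$, which is a sphere. Its only cohomology is the sign component of $E$, in the last place. So $H^j(X_e,\partial X_e)$ is a $\psi$-stable summand of $E^{j-|I|}$. By Proposition \ref{model}(3), it has defects $\ge\delta+1$, while $H^*(X_e)$ has defects $\le0$. Therefore
\begin{equation}\label{split}
H^*(\partial X_e)=H^*(X_e)\oplus(\text{classes of defect}\ge\delta).
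\end{equation}
In particular, $\partial X_e$ is connected.

We claim that its top class has defect $\delta$. By the above, the eigenvalue of this class occurs in $E^{d_e-|I|}$. By Proposition \ref{model}(3), that group is a quotient of the top cohomology of the closed manifold $\partial_0C_{\tau,\emptyset}/T_\tau$. Each component of this manifold contains a face $\{w\}\times L_{\emptyset\tau}/T_\tau$. Hence the top cohomology is spanned by the images of the top classes of the pairs $\{w\}\times(L_{\emptyset\tau},\partial L_{\emptyset\tau})/T_\tau$. The maps collapsing onto these pairs are defined on $\partial_0X_\tau(W)/T_\tau$ and commute with $\psi$.

The degree of $\psi$ is $2^{\dim_\C U^\tau}$ on $L_{\emptyset\tau}$ and $2^{r_\tau}$ on $T_\tau$. So the top class of $\partial X_e$ has defect
\[
(d_e-1)-2(\dim_\C U^\tau-r_\tau)=\delta .
\]

The Poincar\'e pairing on $\partial X_e$ therefore matches defect $a$ with defect $\delta-a$. By \eqref{split}, the subring $H^*(X_e)$ is its own annihilator. Hence the fundamental class of $\partial X_e$ lifts to $H_{d_e}(X_e,\partial X_e)$. The lift pairs $H^*(X_e)$ perfectly with
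\[
H^{*+1}(X_e,\partial X_e)=H^*(\partial X_e)/H^*(X_e).\qedhere
\]
\end{proof}

If $\delta=0$, then $\tau=\{\pm\alpha\}$ and $I=\emptyset$. In this case $\partial C_e=\{w,s_\alpha w\}\times\C P^{n_\alpha-1}$ and $X_e\simeq\C P^{n_\alpha-1}$. The two boundary components have opposite orientations, since $\det(s_\alpha w)=-\det(w)$. So $(X_e,\partial C_e)$ is again a Poincar\'e pair.

\subsection{Pairing the faces}
The next lemma uses the standard shelling of the Coxeter complex \cite{Bj}.

\begin{lem}\label{pairs}
The faces can be partitioned into a sequence of pairs $e<e'$, with $d_{e'}=d_e+1$, such that every face $f<e'$ other than $e$ belongs to an earlier pair.
\end{lem}

\begin{proof}
The closed dominant chamber of $W_\tau$ is a strict fundamental domain for $W_\tau$. It is a union of closed chambers of $W$, indexed by a subset ${}^\tau W\subset W$. If $w\in{}^\tau W$, $s\in S$ and $ws<w$, then $ws\in{}^\tau W$: every wall separating $ws$ from $1$ also separates $w$ from $1$.

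Represent each coset $wW_I$ by its shortest element. The faces then correspond to the pairs $(w,I)$ with
\[
w\in{}^\tau W,\qquad I\subseteq S_w:=\{s\in S\mid ws>w\},
\]
and they are ordered by inclusion of the cosets. Since $\tau\ne\emptyset$, the longest element of $W$ is not in ${}^\tau W$. So for each $w\in{}^\tau W$ we can choose $s\in S_w$.

Pair $e=(w,I)$ with $e'=(w,I\cup s)$, for $I\subseteq S_w\setminus s$. List the pairs by decreasing length of $w$, and for fixed $w$ by increasing $|I|$. Let $f=(u,J)<e'$ with $f\ne e$. Either $u$ is longer than $w$, or $u=w$ and $J\setminus s\subsetneq I$. In both cases $f$ belongs to an earlier pair.
\end{proof}

\subsection{Proof of Theorems \ref{cube} and \ref{B}}
We fill in the pairs $e<e'$ in the order of Lemma \ref{pairs}. When we reach a pair, the manifold
\[
D=\partial_0C_{e'}\cup\bigcup_{f<e',\,f\ne e}C_f
\]
has been constructed. Its boundary is $\partial C_e$, and we have a normal map $(D,\partial D)\to(X_{e'},X_e)$. We round the corners of $D$ and check the hypotheses of Lemma \ref{pipi}.

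By Proposition \ref{model}(1), $X_e$ and $X_{e'}$ are simply connected. Both map to $O_\tau$ by isomorphisms on mod $p$ homology, for every prime $p$. Hence $H_*(X_{e'},X_e;\Z)$ is a rational vector space.

The pair $(X_e,\partial D)$ is a rational Poincar\'e pair, by Lemma \ref{pd} and the paragraph after it. Therefore $D\cup_{\partial D}X_e$ is a rational Poincar\'e space. It is rationally equivalent to $\partial X_{e'}$, so Lemma \ref{pd} shows that $(X_{e'},D\cup X_e)$ is a rational Poincar\'e pair. Finally, $d_{e'}\ge6r_\tau-r_\tau+1\ge6$.

Lemma \ref{pipi} now provides $C_e$ and $C_{e'}$, and we restore the corners in a collar of $D$. When all pairs are filled in, $P$ has been extended over $U^\tau$ so that (P1)--(P3) hold.

For $\cJ=\cP$, conditions (P1) and (P2) say that $P$ is a compact neat framed $T$-submanifold of $\E\times U$. Its deepest face $M$ is a closed manifold with fixed set $W$. It is the assembly of the system $C_{\sigma,\emptyset}$. By (P3) and induction on strata, the map $M\to X^R(W)$ is a rational equivalence. Proposition \ref{model}(4) and base change from $A_R$ to $A$ give $H^*_T(M)\cong\bQ_n(W)$.

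The singular set of $M$ has codimension at least $6$, and $C_{R,\emptyset}/T_R$ is simply connected. So $\pi_1(M)$ is generated by loops in an orbit. These loops are trivial, because $M$ is connected and has a fixed point. This proves Theorem \ref{cube}.

The framing gives an equivariant isomorphism $TM\oplus\R^k\cong M\times(U\oplus\R^k)$. Hence $M_n:=M$ is stably parallelizable, and its tangent representation at each fixed point is $U$. Since $\bQ_n(W)$ is free over $A$, we have $H^*(M_n)=\bQ_n(W)\otimes_A\Q$. For $n=2m+1$, this is $Q_m(W)/(A^W_+)$. Theorem \ref{B} follows.\qed

\begin{eg}
Let $G=SU(3)$ and $m\ge1$. The Hilbert series of $\bQ_n(W)$ are listed in \cite{BLR1}. The manifold $M_{2m+1}$ has dimension $12m+6$ and six fixed points. Its Poincar\'e polynomial, which is also that of $F_m$, is
\[
1+2t^{6m+2}+2t^{6m+4}+t^{12m+6}.
\]
For $m=0$, this formula gives the Poincar\'e polynomial of the manifold of flags in $\C^3$. For $m\ge2$, the manifold $M_{2m}$ has Poincar\'e polynomial $1+4t^{6m}+t^{12m}$.
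\end{eg}

\end{document}
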